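\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Optimal-access rack-aware MSR codes from polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Chen bounded from below the number of symbols read during the repair of a rack-aware minimum-storage regenerating (MSR) code, and proved that explicit codes meet the bound for a single failed node and all admissible parameters. We give a short proof of both statements. The bound follows by counting codewords. For attainability, we define a code by one recursive formula and repair it in three interpolation steps, with no induction. The node size is the same as theirs, and the condition on the field is weaker. A variant of the formula gives a single code with optimal access for every number of failures up to $u-(k\bmod u)$ in a rack, where $u$ is the rack size and $k$ is the dimension.
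\end{abstract}

\section{Introduction}

A storage system protected by a maximum distance separable (MDS) code can rebuild a lost node without downloading the whole file. The least possible download is given by the cut-set bound \cite{DGWWR}, and MDS codes that meet it are called minimum-storage regenerating (MSR) codes. In the \emph{rack-aware} model \cite{HLZ,HLSH}, the nodes sit in racks of size $u$, and only the traffic between racks is charged. Chen and Barg \cite{CB} found explicit MSR codes for all parameters of this model.

A helper rack may read more than it sends, so the number of symbols read, or \emph{access}, is a second cost of repair. Lower bounds on it were given in \cite{CB} and, for the case in which all other racks help, in \cite{Li}. Wang and Chen \cite{WC}, extending the conference paper \cite{Chen}, proved a bound for any number of helper racks and any number $h$ of failures in one rack. Their main construction attains the bound for $h=1$ and every value of $v=k\bmod u$, where $k$ is the dimension of the code.

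Several other families have smaller nodes \cite{CB,ZZ,WZLT,ZWC}, but their access is optimal when $h=u-v$, which for a single failure means $v=u-1$. See \cite[Sec.~I]{ZWC} for a comparison, which also reports a construction for sequential failures in a rack. To our knowledge, the argument of \cite{Chen,WC} is the only earlier proof of the single-failure theorem for all $v$. It defines the code by parity checks with two families of auxiliary locators. Repair is then established by an induction over subsets of the racks that do not help, with two layers of Vandermonde systems at each stage.

\subsection{Main results}

Our main result, Theorem~\ref{thm:main}, is a simpler proof that rack-aware MSR codes with optimal access exist for all admissible parameters. The code is explicit, has the node size of \cite[Theorem~6]{WC}, and can be built over every field allowed there.

Each row of our array is the evaluation of a polynomial. Its $k$ lowest coefficients are data, and some higher coefficients carry values, or \emph{piggybacks}, computed by the racks from earlier rows. The racks that do not help are the source of difficulty, because their contributions have to be cancelled without contacting them. We take every piggyback to be a value of a polynomial whose degree is smaller than the number of helper racks. One interpolation then gives the piggybacks of all racks at once. This removes the induction from the repair, and neither parity checks nor auxiliary locators are needed.

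We also prove the lower bound \cite[Theorem~4]{WC}, including its case of equality, by a count that does not use linearity (Theorem~\ref{thm:bound}). Finally, Theorem~\ref{thm:multi} gives one code with optimal access for all $h\le u-v$, which answers a question of \cite[Sec.~VI]{WC} in that range. The scalar Reed--Solomon construction of \cite[Sec.~V]{WC} is a separate result and is not considered here.

The construction combines ideas from several sources. Adding functions of earlier rows to later rows is the piggybacking method of Rashmi, Shah and Ramchandran \cite{RSR}. Repairing some rows first and extracting the others from extra constraints goes back to Sasidharan, Agarwal and Kumar \cite{SAK} and to Rawat, Koyluoglu and Vishwanath \cite{RKV}. The scheme of \cite{RKV} is the closest to ours; it has no racks, couples the rows cyclically, and needs a large field. Indexing rows by strings of digits is standard (see \cite{YB1}). We take the triangular pattern of coupling from \cite{CB,WC}, and the idea of sending $u-v$ combinations of the same symbols from \cite{WC}. The decomposition of polynomials in Lemma~\ref{le:rack} is that of Tamo and Barg \cite{TB}. It has been applied to racks in \cite{JLX,ZZmbr,YCT}, and \cite{ZZmbr} already recovers a lost symbol from the leading coefficient of a local polynomial. Our proofs do not rely on any result of these papers.

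\subsection{Organization}

Section~\ref{sec:ps} fixes the model, and Section~\ref{sec:bound} proves the bound. The main theorem is proved in Section~\ref{sec:code} and extended to several failures in Section~\ref{sec:multi}. Section~\ref{sec:con} describes what remains open. Since \cite[Theorem~6]{WC} is phrased for a particular code, the Appendix gives a short verification of that code as well.

\section{Problem statement}\label{sec:ps}

Let $F$ be a field with $q$ elements. An $(n,k,l)$ \emph{MDS array code} is a set $\cC\subseteq(F^l)^n$ whose projection on any $k$ coordinates is a bijection onto $(F^l)^k$. We view a codeword as an array with $l$ rows and $n$ columns, and call the columns \emph{nodes}. The $n=\bar nu$ nodes are split into racks $e=0,\dots,\bar n-1$ of size $u$. The number of helper racks is $\bar d$. The parameters are \emph{admissible} if
\[
k=\bar ku+v,\qquad 0\le v<u,\qquad 1\le\bar k\le\bar d\le\bar n-1,
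\]
which we assume throughout. In the notation of \cite{WC}, put
\[
\bar s=\bar d-\bar k+1,\qquad \eta=u-v,\qquad \theta=\bar s\eta .
\]

\subsection{Optimal repair}

Suppose that $h$ nodes fail in the \emph{host rack} $e'$, and let $\cR$ be a set of $\bar d$ other racks. In a repair scheme, each rack $e\in\cR$ sends $\beta_e$ symbols of $F$ computed from its contents. These symbols, together with the surviving nodes of the host rack, must determine the failed nodes. The cut-set bound \cite{HLZ,HLSH,CB} is
\begin{equation}\label{eq:cut}
\sum_{e\in\cR}\beta_e\ge\frac{h\bar dl}{\bar s}.
\end{equation}
A scheme in which every helper rack sends $hl/\bar s$ symbols therefore has optimal bandwidth.

\subsection{Optimal access}

To form its message, a helper rack reads a prescribed set of $\alpha_j$ symbols from each of its nodes $j$. The \emph{access} $\alpha$ of the scheme is the sum of the $\alpha_j$ over all nodes in the helper racks. As in \cite{WC}, reading inside the host rack is not counted.

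\section{The bound}\label{sec:bound}

The following proof is a cut-set count in the style of \cite{DGWWR,CB}. It divides the helper nodes as in \cite{WC}, where the inequality is obtained from the ranks of matrices of dual codewords.

\begin{theorem}\label{thm:bound}
Suppose that $h$ nodes in one rack of an $(n,k,l)$ MDS array code are repaired from $\bar d$ helper racks, each sending $hl/\bar s$ symbols. Then
\begin{equation}\label{eq:access}
\alpha\ge\frac{h\bar dul}{\theta}.
\end{equation}
For $v>0$, equality holds exactly when $\alpha_j=hl/\theta$ for every node $j$ in the helper racks.
\end{theorem}

\begin{proof}
Fix a helper rack $e$, and let $\cU$ consist of $\eta$ of its nodes with the smallest $\alpha_j$. The other $v$ nodes of this rack, the host rack, and any $\bar k-1$ further helper racks make up $k$ nodes. By the MDS property, there are $q^{hl}$ codewords that vanish on all the surviving nodes among these $k$, one for each content of the failed nodes. The scheme must tell these codewords apart. It can do so only through the symbols read in $\cU$ and the messages of the remaining $\bar s-1$ helper racks. Hence
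\begin{equation}\label{eq:count}
hl\le\sum_{j\in\cU}\alpha_j+(\bar s-1)\frac{hl}{\bar s},
\end{equation}
and so
\[
\frac1u\sum_{j\text{ in rack }e}\alpha_j\;\ge\;\frac1\eta\sum_{j\in\cU}\alpha_j\;\ge\;\frac{hl}{\theta}.
\]
Summing over $e\in\cR$ gives \eqref{eq:access}. If $v>0$, then $\cU$ is a proper subset of the rack, and the first inequality above is strict unless $\alpha_j$ is constant on the rack. This proves the statement on equality.
\end{proof}

For an arbitrary scheme, the same $q^{hl}$ codewords show that any $\bar s$ helper racks send at least $hl$ symbols in total. Averaging then gives \eqref{eq:cut}.

\begin{definition}
An MDS array code is a \emph{rack-aware MSR code with optimal access for $h$ failures} if any $h$ nodes of one rack can be repaired from any $\bar d$ other racks, each of which reads $hl/\theta$ symbols per node and sends $hl/\bar s$ symbols.
\end{definition}

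\section{The array code construction}\label{sec:code}

From now on assume that
\begin{equation}\label{eq:field}
u\mid q-1\qquad\text{and}\qquad q>n .
\end{equation}
Both conditions follow from the hypothesis $(\bar n+\bar s-1)u\mid q-1$ made in \cite{WC}.

\subsection{Interpolation on a rack}

By \eqref{eq:field}, the group of $u$th roots of unity has order $u$ and has at least $\bar n$ cosets in $F^*$. Choose distinct cosets $\Omega_0,\dots,\Omega_{\bar n-1}$, and label the nodes of rack $e$ by the points of $\Omega_e$. The monomial $X^u$ takes a constant value $y_e$ on $\Omega_e$, and the $y_e$ are distinct.

Sorting the exponents of $f\in F[X]$ by their residues modulo $u$ defines its \emph{components} $f^{(0)},\dots,f^{(u-1)}\in F[Y]$:
\[
f(X)=\sum_{z=0}^{u-1}X^zf^{(z)}(X^u).
\]
Thus the coefficient of $X^{uw+z}$ in $f$ is the coefficient of $Y^w$ in $f^{(z)}$.

\begin{lemma}\label{le:rack}
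Let $f\in F[X]$, let $e$ be a rack, and let $1\le h\le u$.
\begin{enumerate}
\item[(a)] The values of $f$ on $\Omega_e$ determine $f^{(z)}(y_e)$ for all $z$.
\item[(b)] Any $u-h$ of these values, together with $f^{(z)}(y_e)$ for $u-h\le z<u$, determine the other $h$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
On the $u$ points of $\Omega_e$, the polynomial $f$ agrees with $\sum_{z<u}f^{(z)}(y_e)X^z$. Interpolation gives (a). For (b), subtract the $h$ known terms and interpolate the remainder, whose degree is less than $u-h$.
\end{proof}

\subsection{The general construction}

Consider the set of exponents
\[
T=\{uw+z\;:\;\bar k\le w\le\bar d,\ v\le z<u\}.
\]
It has $\theta$ elements. The smallest is $k$, and the largest is $d:=\bar du+u-1$. We index the rows of the array by the strings $i=(i_0,\dots,i_{\bar n-1})\in T^{\bar n}$, ordered lexicographically, so that $l=\theta^{\bar n}$. Write $i(e,t)$ for the string $i$ with its digit $i_e$ changed to $t$.

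By Lemma~\ref{le:rack}(b), a rack $e$ that has lost one value of $f$ needs only the symbol $f^{(u-1)}(y_e)$. Rack $e$ will be repaired by reading the rows with $i_e=d$. We therefore place in those rows, as high coefficients, the symbols that it needs for all the other rows.

\begin{construction}\label{con:main}
The data are polynomials $m_i\in F[X]$ of degree less than $k$, one for each $i\in T^{\bar n}$. Define
\begin{equation}\label{eq:code}
f_i(X)=m_i(X)+\sum_{t\in T\setminus\{d\}}X^t\sum_{e\,:\,i_e=d}f_{i(e,t)}^{(u-1)}(y_e).
\end{equation}
The node labelled $\lambda$ stores $\big(f_i(\lambda)\big)_{i\in T^{\bar n}}$.
\end{construction}

Every row $i(e,t)$ on the right of \eqref{eq:code} precedes $i$. Hence the $f_i$ are well defined and depend linearly on the data.

\begin{theorem}\label{thm:main}
For all admissible parameters and every field satisfying \eqref{eq:field}, Construction~\ref{con:main} gives a linear $(n,k,\theta^{\bar n})$ rack-aware MSR code with optimal access for a single failure.
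\end{theorem}

\begin{proof}
\emph{1) Repair.} Let a node of rack $e'$ fail, and put $\cI=\{i: i_{e'}=d\}$. Each helper rack $e\in\cR$ reads the rows in $\cI$ and, using Lemma~\ref{le:rack}(a), sends
\begin{equation}\label{eq:send}
f_i^{(z)}(y_e),\qquad i\in\cI,\quad v\le z<u .
\end{equation}
It reads $|\cI|=l/\theta$ symbols per node and sends $\eta|\cI|=l/\bar s$ symbols, as required. Since $\deg f_i<d=\bar du+u-1$, we have
\[
\deg f_i^{(u-1)}<\bar d,\qquad\qquad \deg f_i^{(z)}\le\bar d\quad\text{for all }z .
\]
The host rack proceeds in three steps.

\emph{Step 1.} For each $i\in\cI$, interpolate $f_i^{(u-1)}$ from its $\bar d$ received values. Evaluating it at $y_{e'}$ and applying Lemma~\ref{le:rack}(b) restores the lost symbol in row $i$.

\emph{Step 2.} The host rack is now complete in the rows $i\in\cI$, so it knows $f_i^{(z)}(y_{e'})$ by Lemma~\ref{le:rack}(a). With \eqref{eq:send}, it has $\bar d+1$ values of $f_i^{(z)}$ for each $v\le z<u$. Interpolating these components gives the coefficient of $X^t$ in $f_i$ for every $t\in T$.

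\emph{Step 3.} Let $i\in\cI$ and $t\in T\setminus\{d\}$. As $t\ge k$, formula \eqref{eq:code} shows that this coefficient equals
\[
f_{i(e',t)}^{(u-1)}(y_{e'})\;+\sum_{e\ne e'\,:\,i_e=d}f_{i(e,t)}^{(u-1)}(y_e).
\]
For $e\ne e'$ the row $i(e,t)$ lies in $\cI$, so the sum is known from Step~1. Subtracting it leaves $f_{i(e',t)}^{(u-1)}(y_{e'})$, and Lemma~\ref{le:rack}(b) restores the lost symbol in row $i(e',t)$. Every row outside $\cI$ has this form, so the node is repaired. All the operations used are linear.

\smallskip
\emph{2) The MDS property.} Given any $k$ nodes, decode the rows in order. When row $i$ is reached, the double sum in \eqref{eq:code} is known from the earlier rows. Subtracting it leaves $k$ values of $m_i$, which determine $m_i$ and hence $f_i$. The map from the $kl$ data symbols to the $kl$ symbols of these nodes is thus injective, and so bijective.
\end{proof}

\section{Several failed nodes in one rack}\label{sec:multi}

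Construction~\ref{con:main} gives piggybacks only to the largest digit $d$. Giving them to every digit handles several failures with the same node size and field. In this section the superscripts of components are read modulo $u$. The exchange of roles between a digit and an exponent below resembles the pairwise coupling in \cite{YB2}.

\begin{construction}\label{con:multi}
In Construction~\ref{con:main}, replace \eqref{eq:code} by
\begin{equation}\label{eq:code2}
f_i(X)=m_i(X)+\sum_{t\in T}X^t\sum_{e\,:\,i_e>t}f_{i(e,t)}^{(i_e)}(y_e).
\end{equation}
\end{construction}

\begin{theorem}\label{thm:multi}
For all admissible parameters and every field satisfying \eqref{eq:field}, Construction~\ref{con:multi} gives a linear $(n,k,\theta^{\bar n})$ rack-aware MSR code with optimal access for $h$ failures, simultaneously for all $1\le h\le\eta$.
\end{theorem}

\begin{proof}
Again each row refers only to earlier rows, so the code is well defined, linear and MDS. Also $\deg f_i<d$ as before.

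Let $h\le\eta$ nodes of rack $e'$ fail. The set $H=\{d-h+1,\dots,d\}$ consists of the $h$ largest elements of $T$, and their residues modulo $u$ are $u-h,\dots,u-1$. The helper racks send \eqref{eq:send} with $\cI=\{i:i_{e'}\in H\}$. Each reads $hl/\theta$ symbols per node and sends $hl/\bar s$ symbols.

Call a set of $\theta$ rows that agree outside position $e'$ a \emph{line}. We treat the lines in lexicographic order. On each line we recover the lost symbols, and also the components $f_i^{(z)}$ with $i\in\cI$ and $v\le z<u$. Denote the polynomials of the current line by $g_a$, where $a\in T$ is the digit in position $e'$. For $a\in H$, the terms of \eqref{eq:code2} with $e\ne e'$ involve only components recovered on earlier lines. Hence, for $a\in H$ and $t\in T$,
\begin{equation}\label{eq:line}
\text{coefficient of }X^t\text{ in }g_a\;=\;\text{a known value}\;+\;
\begin{cases}
g_t^{(a)}(y_{e'}),&t<a,\\
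0,&t\ge a.
\end{cases}
\end{equation}

Suppose first that $a,t\in H$. The left side of \eqref{eq:line} is then the coefficient of $Y^{\bar d}$ in $g_a^{(t)}$. Together with the $\bar d$ received values, it determines $g_a^{(t)}$. So \eqref{eq:line} yields $g_a^{(t)}$ for all pairs with $t\ge a$, and from these for all pairs with $t<a$. Lemma~\ref{le:rack}(b) now restores the rows with digit $a\in H$.

As in Step~2 above, we next obtain $g_a^{(z)}$ for $a\in H$ and $v\le z<u$, and with them every left side of \eqref{eq:line}. This gives $g_t^{(a)}(y_{e'})$ for all $t\in T\setminus H$ and $a\in H$. Lemma~\ref{le:rack}(b) restores the remaining rows of the line.
\end{proof}

\section{Concluding remarks}\label{sec:con}

The access bound of \cite{WC} follows from a count of codewords, and codes attaining it need nothing beyond interpolation. Wang and Chen ask for such codes for every $h\le\min\{u,\bar su-v\}$. Theorem~\ref{thm:multi} provides them for $h\le u-v$. In the other direction, since $\alpha\le\bar dul$, Theorem~\ref{thm:bound} shows that repair with $hl/\bar s$ symbols from each helper rack is impossible for $h>\bar s(u-v)$. We do not settle the range $u-v<h\le\min\{u,\bar s(u-v)\}$, and we have not tried to minimize the node size.

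\appendices
\section{The code of Wang and Chen}

We verify \cite[Theorem~6]{WC} for the code to which it refers. The repair scheme below is theirs, and the argument is a condensed form of their proof. Nothing above depends on it.

Let $r=n-k$ and $m=\bar n+\bar s-1$. Let $\xi\in F$ have order $mu$, and put $\omega=\xi^m$. The rows are indexed by $i\in\{0,\dots,\theta-1\}^{\bar n}$, in lexicographic order, and $c_{e,g,i}$ is the symbol in row $i$ of node $g\in\{0,\dots,u-1\}$ of rack $e$. For $p=\kappa\bar s+\tau$ with $0\le\kappa<\eta$ and $0\le\tau<\bar s$, set $\mu_{p,e,g}=\xi^e\omega^{g+\kappa}$ if $\tau=0$, and $\mu_{p,e,g}=\xi^{\bar n+\tau-1}\omega^\kappa$ otherwise. The code is defined by
\begin{equation}\label{eq:wc}
\sum_{e,g}(\xi^e\omega^g)^tc_{e,g,i}
+\sum_{e\,:\,i_e=0}\ \sum_{g}\sum_{p=1}^{\theta-1}\mu_{p,e,g}^t\,c_{e,g,i(e,p)}=0
\qquad\text{for all }i\text{ and }0\le t<r .
\end{equation}

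\emph{1) Repair.} Let node $g'$ of rack $e'$ fail, and put $S^z_{e,i}=\sum_g\omega^{gz}c_{e,g,i}$. Each helper rack $e$ sends $S^z_{e,i}$ for $0\le z<\eta$ and all $i$ with $i_{e'}=0$. It reads $l/\theta$ symbols per node and sends $l/\bar s$ symbols. By linearity, it is enough to show that the failed node is zero whenever these messages and the surviving nodes of the host rack are zero.

We use descending induction on the rows $i$ with $i_{e'}=0$. The claim is that $S^z_{e,i}=0$ for all $e\ne e'$ and $z<\eta$, and that $c_{e',g',i(e',p)}=0$ for all $p$. Take $t=uw+z$ with $0\le w<\bar n-\bar k$ and $0\le z<\eta$, so that $t<r$. A rack $e\ne e'$ contributes to the second sum of \eqref{eq:wc} a linear combination of the values $S^z_{e,i(e,p)}$ and $S^0_{e,i(e,p)}$ with $p\ge1$. These vanish by the induction hypothesis. What remains is
\[
\sum_{e\notin\cR\cup\{e'\}}\xi^{et}S^z_{e,i}
+\xi^{e't}\omega^{g'z}B_0^z
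+\sum_{\tau=1}^{\bar s-1}\xi^{(\bar n+\tau-1)t}B_\tau^z=0,
\qquad
B_\tau^z:=\sum_{\kappa=0}^{\eta-1}\omega^{\kappa z}c_{e',g',i(e',\kappa\bar s+\tau)} .
\]
For fixed $z$, these are $\bar n-\bar k$ equations in $(\bar n-\bar d-1)+\bar s=\bar n-\bar k$ unknowns. Up to nonzero column factors, the matrix is Vandermonde in distinct elements $\xi^{ua}$ with $0\le a<m$. So all the unknowns vanish. For fixed $\tau$, the equations $B^z_\tau=0$ with $z<\eta$ form a Vandermonde system in $1,\omega,\dots,\omega^{\eta-1}$. This proves the claim.

\emph{2) The MDS property.} Suppose that a nonzero codeword vanishes on $k$ nodes. In its last nonzero row, the second sum of \eqref{eq:wc} is zero. This leaves an $r\times r$ Vandermonde system in distinct elements $\xi^e\omega^g$ with a nonzero solution, which is impossible. Hence the projection on any $k$ nodes is injective. Since \eqref{eq:wc} consists of $rl$ equations, the code has dimension at least $kl$, and the projection is bijective. \hfill$\square$

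\end{document}
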